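\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\seq}{\mathbin{;}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{^{\top}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\mwd}{\operatorname{mwd}}
\newcommand{\bwd}{\operatorname{bwd}}
\newcommand{\twd}{\operatorname{twd}}
\newcommand{\rwd}{\operatorname{rwd}}
\newcommand{\frwd}{\operatorname{rwd}_{\mathrm{fac}}}
\newcommand{\rrwd}{\operatorname{rwd}_{\mathrm{row}}}
\newcommand{\width}{\operatorname{wd}}
\newcommand{\Csp}{\mathsf{Csp}}
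\newcommand{\Grph}{\mathsf{Grph}}
\newcommand{\sm}[1]{\begin{psmallmatrix}#1\end{psmallmatrix}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\title{Monoidal Width, Directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Lavore and Soboci\'nski related monoidal width to branch width, in a category of cospans of hypergraphs, and to rank width, in a prop of graphs with boundaries.
We give short, self-contained proofs of both correspondences.
One lemma about subterms yields both lower bounds, and each upper bound applies one equation at every node of a tree.
The published upper bounds need corrections: the first omits the size of hyperedges, and the second identifies notions of rank that agree over fields but not over the natural numbers.
We give counterexamples, prove corrected statements with the original constants, and then improve twice the rank width to the rank width plus one.
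\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A morphism in a monoidal category can be written in many ways using sequential composition ($\seq$) and parallel composition ($\otimes$).
Monoidal width, due to Di Lavore and Soboci\'nski~\cite{DS23}, charges such an expression for its largest atom and for the largest object along which it composes.
Their main result is that this one definition recovers two graph widths.
When graphs are glued along vertices it recovers branch width, and so tree width.
When graphs are joined by edges it recovers rank width.
Writing $g$ for the morphism that represents $G$ in the relevant category, Theorems~3.34 and~5.26 of~\cite{DS23} state that
\begin{align}
\tfrac12\bwd(G)&\le \mwd(g)\le \bwd(G)+1, \label{eq:printed-b}\\
\tfrac12\rwd(G)&\le \mwd(g)\le 2\rwd(G). \label{eq:printed-r}
\end{align}

The proofs pass through inductive versions of branch and rank decompositions, whose nodes carry open graphs.
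Much of the work lies in repairing these labels: each time a morphism is composed with another, the decomposition already built for it has to be adapted.
We avoid this work by following a different principle.
\begin{quote}\itshape
Measure every cut in the final graph, and use the term only for its shape.
\end{quote}

\para{Contribution.}
We prove both correspondences with two lemmas and four short propositions, and with no intermediate notion of decomposition.
For the lower bounds, the syntax tree of a term is already a decomposition of the graph, because a subterm meets the rest of the term only through its two boundaries (Lemma~\ref{lem:subterms}).
For the upper bounds, we fix the boundary of every part of the graph in advance and assemble the parts by~\eqref{eq:glue} or~\eqref{eq:join}.

Neither upper bound is true exactly as printed, so we state carefully what we prove.

The upper bound in~\eqref{eq:printed-b} fails for a single edge.
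It lacks the hyperedge size $\gamma(G)$, which does appear in~\cite[Proposition~3.30]{DS23}.
Theorem~\ref{thm:branch} gives
\[
\max\{\tfrac12\bwd(G),\gamma(G)\}\le\mwd(g)\le\max\{\bwd(G)+1,\gamma(G)\},
\]
and so proves~\eqref{eq:printed-b} for every hypergraph for which it is true.

In~\eqref{eq:printed-r}, matrices have entries in $\N$.
Rank is defined by counting independent rows, and is identified with the least size of a factorisation~\cite[Lemma~4.1]{DS23}.
This identification holds over fields but fails over $\N$.
We keep the two notions apart.
Over every commutative semiring, $\N$ included, Theorem~\ref{thm:rank} gives
\[
\tfrac12\frwd(G)\le\mwd(g)\le\max\{1,2\rrwd(G)\},
\]
with factorisations on the left and rows on the right.
The $1$ is needed for edgeless graphs.
Apart from this case, we obtain~\eqref{eq:printed-r} whenever the two notions agree, as~\cite{DS23} assumes they do, and in particular over every field.
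For the prop over $\N$ and the usual linear-algebraic rank, the upper bound in~\eqref{eq:printed-r} is false with any constant (Example~\ref{exa:counter}).
We do not settle whether it holds over $\N$ when rank is redefined through factorisations.

A few more lines improve the upper bound to $\rrwd(G)+1$ (Proposition~\ref{prop:plus-one}).

\para{Related work.}
The earlier proofs that we know are those of~\cite{DS23} and its preliminary versions~\cite{DS22a,DS22b}; see also the thesis~\cite{Di23}.
We use none of their results, but we keep three of their ideas: copying a boundary one wire at a time (our Lemma~\ref{lem:ports} is an instance of~\cite[Lemma~2.8]{DS23}), and the shapes of the terms in~\eqref{eq:glue} and~\eqref{eq:join}.
Their separate theorem on the monoidal width of matrices is not needed for graphs, and we do not treat it.

Reading a decomposition off a syntax tree is a familiar step for graph algebras such as that of Bauderon and Courcelle~\cite{BC87}.
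It is how Oum and Seymour bound rank width by clique width~\cite{OS06}.
Describing each side of a cut by a basis of its rows, and joining two sides by a bilinear form, comes from Courcelle and Kant\'e~\cite{CK09}; see also~\cite{GH10,KR13}.
We observe that generating rows suffice, so that no subtraction or division is needed.
Ranks over semirings are compared in~\cite{BP88,GW26}.
Recently, Peterseim and Lopuha\"a-Zwakenberg~\cite{PL26} turned branch decompositions of string diagrams into terms algorithmically, for a different width that also charges for $\otimes$.

\para{Synopsis.}
Section~\ref{sec:mwd} recalls monoidal width and proves the lemma behind both lower bounds.
Section~\ref{sec:tree} treats branch width and tree width.
Section~\ref{sec:rank} treats rank width.
The main proofs end with Section~\ref{sec:rank-proof}; the improved bound and the counterexample follow it.

\section{Monoidal width}\label{sec:mwd}

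We work in symmetric monoidal categories with unit $I$, and write composition from left to right.
Objects and morphisms have \emph{weights} $\omega(-)\in\N$, with $\omega(A\otimes B)=\omega(A)+\omega(B)$ on objects.
As in the two graph algebras of~\cite{DS23}, any morphism may serve as an atom.

\begin{defi}[\cite{DS23}]
A \emph{monoidal decomposition} of $f$ is a term that evaluates to $f$ and is built by $\seq$ and $\otimes$ from morphisms, called its \emph{atoms}.
Its \emph{width} is the largest weight of an atom or of an object along which it composes.
The \emph{monoidal width} $\mwd(f)$ is the least width of a monoidal decomposition of $f$.
\end{defi}

Once a bound $w$ is fixed, we call $f$ \emph{cheap} if $\mwd(f)\le w$.
Cheap morphisms are closed under $\otimes$, and under composition along objects of weight at most $w$.

\subsection{Hierarchies and subterms}
Branch width and rank width are both instances of the next definition.
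We write $\co X$ for the complement of a subset $X$.

\begin{defi}
A \emph{hierarchy} on a finite set $S$ is a rooted binary tree whose leaves are the elements of $S$.
The set of leaves below a node is a \emph{cluster}.
Let $\lambda$ assign natural numbers to the subsets of $S$, with $\lambda(X)=\lambda(\co X)$ and $\lambda(\emptyset)=0$.
The \emph{width} $\width(\lambda)$ is the minimum, over all hierarchies, of the largest value of $\lambda$ on a cluster.
It is $0$ if $S$ is empty.
\end{defi}

The usual definitions use unrooted subcubic trees, and give the same number.
Indeed, placing a root in the middle of an edge, forgetting a root, and suppressing nodes of degree two do not change the nontrivial bipartitions of $S$ that a tree displays.

In each of our categories a morphism has a finite set of \emph{items}: edges in Section~\ref{sec:tree} and vertices in Section~\ref{sec:rank}.
Identities and symmetries have none.
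The items of $f\seq f'$ and of $f\otimes f'$ are the disjoint union of those of $f$ and $f'$.
Morphisms are isomorphism classes, so we fix a representative for each atom of a term.
Every subterm then determines a subset of the items of the whole, and rewriting by the laws of symmetric monoidal categories respects these subsets.

\begin{lem}\label{lem:subterms}
Let $g\colon I\to I$, and let $\lambda$ be a function as above on its sets of items.
Suppose that, whenever $g=a\seq(h\otimes\id)\seq b$ with $h\colon A\to B$, the set $X$ of items of $h$ satisfies
\begin{enumerate}
\item[(a)] $\lambda(X)\le\omega(A)+\omega(B)$, and
\item[(b)] $\lambda(X')\le\omega(h)$ for all $X'\subseteq X$.
\end{enumerate}
Then $\width(\lambda)\le 2\mwd(g)$.
\end{lem}

\begin{proof}
Fix a decomposition of $g$ of width $w$.
We claim that every subterm $h\colon A\to B$ has $\omega(A),\omega(B)\le w$ and satisfies $g=a\seq(h\otimes\id)\seq b$ for some $a,b$.
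This holds at the root, and it passes from a subterm to its two children.
For $h_1\seq h_2$, the one new boundary has weight at most $w$, and either factor can be absorbed into $a$ or $b$.
For $h_1\otimes h_2$, the boundaries do not grow.
Here we write $h_1\otimes h_2=(h_1\otimes\id)\seq(\id\otimes h_2)$, absorb either factor, and use symmetries to move $h_2$ to the first position.

In the syntax tree, replace each atom by any hierarchy on its items, delete the branches without items, and suppress the nodes with one child.
The result is a hierarchy on the items of $g$.
Each cluster is the set of items of a subterm, or a set of items of an atom.
By (a) or (b), respectively, its value is at most $2w$.
\end{proof}

\section{Gluing along vertices: tree width}\label{sec:tree}

\subsection{Background: branch width}
A \emph{hypergraph} $G$ has a finite set $V$ of vertices and a finite set $E$ of edges, and each edge has a set of \emph{ends} in $V$.
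Let $\gamma(G)$ be the largest number of ends of an edge, or $0$ if there are no edges.
A vertex \emph{meets} $X\subseteq E$ if it is an end of an edge in $X$.
Let $G_X$ consist of the edges in $X$ and the vertices that meet $X$.

\begin{defi}[\cite{RS91}]
Let $\partial X$ be the set of vertices that meet both $X$ and $\co X$.
The \emph{branch width} $\bwd(G)$ is the width of the function $X\mapsto|\partial X|$ on subsets of $E$.
\end{defi}

\subsection{Cospans of hypergraphs}
The objects of $\Csp$ are finite sets.
A morphism $A\to B$ is a hypergraph, its \emph{head}, with functions from $A$ and $B$ to its vertices, taken up to isomorphism of the head.
The monoidal product is disjoint union.
Composition along $B$ takes the disjoint union of the heads and identifies the two images of each element of $B$.
An object weighs its cardinality, and a morphism weighs its number of vertices.
These are the category and the weights of~\cite[Definitions~3.22 and~3.29]{DS23}.
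A hypergraph $G$ gives a morphism $g\colon\emptyset\to\emptyset$ with head $G$.

For sets $A,B$ of vertices of $H$, let $\langle A,H,B\rangle\colon A\to B$ be the cospan of inclusions.
We regard a set as a hypergraph without edges.
Renaming a boundary of size at most $w$ is composition with an atom of that weight, so it preserves cheapness; we leave such renamings implicit.

\subsection{Tree width as monoidal width}
One spare wire is enough to move ports from the left boundary to the right.

\begin{lem}\label{lem:ports}
Let $|D|<w$.
If $\langle D,H,\emptyset\rangle$ is cheap, then so is $\langle A,H,B\rangle$ for all $A,B\subseteq D$.
\end{lem}

\begin{proof}
For $v\in D\setminus B$, let $\delta_v\colon D\to D\sqcup\{v\}$ be the cospan with head $D$ that repeats $v$ on the right.
Then
\[
\langle D,H,B\cup\{v\}\rangle=\delta_v\seq\bigl(\langle D,H,B\rangle\otimes\id_{\{v\}}\bigr),
\]
a composition along $|D|+1\le w$ points.
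By induction on $|B|$, every $\langle D,H,B\rangle$ is cheap.
Now precompose with the atom $\langle A,D,D\rangle$.
\end{proof}

\begin{prop}\label{prop:branch-upper}
$\mwd(g)\le\max\{\bwd(G)+1,\gamma(G)\}$.
\end{prop}

\begin{proof}
Let $w$ be the right-hand side, and fix a hierarchy on $E$ with $|\partial X|<w$ for all clusters $X$.
We show by induction that $s_X:=\langle\partial X,G_X,\emptyset\rangle$ is cheap.
At a leaf it is an atom with at most $\gamma(G)$ vertices.

Let $X$ have children $X_1$ and $X_2$.
Let $A$ be the set of vertices that meet $X_1$ and $\co X$, let $C$ be the set of those that meet $X_1$ and $X_2$, and let $Z$ be the set of those that meet $X_2$ and $\co X$ but not $X_1$.
Then
\[
\partial X=A\sqcup Z,\qquad \partial X_1=A\cup C,\qquad \partial X_2=C\sqcup Z .
\]
The hypergraphs $G_{X_1}$ and $G_{X_2}$ share exactly the vertices in $C$, so
\begin{equation}\label{eq:glue}
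s_X=\bigl(\langle A,G_{X_1},C\rangle\otimes\id_Z\bigr)\seq s_{X_2}.
\end{equation}
The cospan $\langle A,G_{X_1},C\rangle$ is cheap by Lemma~\ref{lem:ports} applied to $s_{X_1}$.
Also $|Z|\le|\partial X_2|<w$, and the composition is along $\partial X_2$.
Hence $s_X$ is cheap.

Finally, $g$ is the monoidal product of $s_E$, omitted if $E$ is empty, with an atom of weight $1$ for each vertex that meets no edge.
\end{proof}

\begin{prop}\label{prop:branch-lower}
$\bwd(G)\le2\mwd(g)$ and $\gamma(G)\le\mwd(g)$.
\end{prop}

\begin{proof}
Let $g=a\seq(h\otimes\id)\seq b$, where $h\colon A\to B$ has edge set $X$.
A vertex of $G$ that meets $X$ is the image of a vertex of $h$, which gives condition (b) of Lemma~\ref{lem:subterms}.
A vertex of $h$ outside the images of $A$ and $B$ is not identified with any other vertex, so it does not meet $\co X$.
Thus $|\partial X|\le|A|+|B|$, which is condition (a).
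For the second inequality, every edge of $G$ comes from an atom, and its ends are images of vertices of that atom.
\end{proof}

Together, the two propositions give the first correspondence.

\begin{thm}\label{thm:branch}
For every hypergraph $G$ and its morphism $g$ in $\Csp$,
\[
\max\{\tfrac12\bwd(G),\gamma(G)\}\le\mwd(g)\le\max\{\bwd(G)+1,\gamma(G)\}.
\]
In particular,~\eqref{eq:printed-b} holds if and only if $\gamma(G)\le\bwd(G)+1$.
\end{thm}

For example, a single edge with two ends has branch width $0$ and monoidal width $2$.

Following~\cite{DS23}, let $\twd(G)$ be the least size of the largest bag in a tree decomposition, without subtracting one.
Robertson and Seymour~\cite[(5.1)]{RS91} proved that
\[
\max\{\bwd(G),\gamma(G)\}\le\twd(G)\le\max\{\tfrac32\bwd(G),\gamma(G),1\}.
\]
Since $\mwd(g)\ge1$ when $G$ has a vertex, we obtain the following.

\begin{cor}
If $G$ has a vertex, then $\frac13\twd(G)\le\mwd(g)\le\twd(G)+1$.
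\end{cor}

\section{Joining by edges: rank width}\label{sec:rank}

Fix a commutative semiring $K$.
The setting of~\cite{DS23} is $K=\N$.

\subsection{Background: rank width}
An \emph{adjacency matrix} is a square matrix over $K$ of the form $A+A\T$.
A \emph{graph} $G$ over $K$ is a finite set $V$ with a $V\times V$ adjacency matrix $M$.
Over $\N$ these are multigraphs, and over $\mathbb F_2$ they are simple graphs.
We write $M[X,Y]$ for the submatrix with rows $X$ and columns $Y$.

The \emph{factor rank} of a matrix is the least $r$ for which it is a product $BC$ over $K$, where $B$ has $r$ columns.
Its \emph{row rank} is the least size of a set of its rows that generates all its rows by $K$-linear combinations.
No row of such a least set is a combination of the others.
So the row rank is at most the largest number of rows that are independent over $K$ in this sense.
Over a field, all three numbers are the usual rank.

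\begin{defi}
Let $\frwd(G)$ be the width of the function that sends $X\subseteq V$ to the factor rank of $M[X,\co X]$.
Let $\rrwd(G)$ be the width of the function that sends $X$ to the larger of the row ranks of $M[X,\co X]$ and $M[\co X,X]$.
Over a field both are the \emph{rank width} $\rwd(G)$ of~\cite{OS06,KR13}.
\end{defi}

\subsection{Graphs with boundaries}
The objects of the prop $\Grph_K$ are natural numbers.
A morphism $n\to m$ is a finite set $V$ of vertices with a tuple $(M,L,R,P,F)$ of matrices, taken up to renaming of vertices.
Here $M\in K^{V\times V}$ and $F\in K^{m\times m}$ are adjacency matrices, for the edges among vertices and among right ports.
The matrices $L\in K^{V\times n}$ and $R\in K^{V\times m}$ connect vertices to ports, and $P\in K^{m\times n}$ connects left ports to right ports.
The monoidal product is the direct sum in each component.
The composite of $(M_1,L_1,R_1,P_1,F_1)$ and $(M_2,L_2,R_2,P_2,F_2)$ has vertices $V_1\sqcup V_2$ and
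\begin{equation}\label{eq:comp}
\begin{gathered}
M=\begin{pmatrix}M_1&R_1L_2\T\\ L_2R_1\T&M_2+L_2F_1L_2\T\end{pmatrix},\quad
L=\begin{pmatrix}L_1\\ L_2P_1\end{pmatrix},\quad
R=\begin{pmatrix}R_1P_2\T\\ R_2+L_2F_1P_2\T\end{pmatrix},\\
P=P_2P_1,\qquad F=F_2+P_2F_1P_2\T .
\end{gathered}
\end{equation}
The object $n$ weighs $n$, and a morphism weighs its number of vertices.

For $K=\N$ this is the prop of graphs with boundaries~\cite{CS15,DHS21}, with the weights of~\cite[Definition~5.19]{DS23}.
The only change is notational: we record the equivalence class $[A]$ of a matrix by $A+A\T$.
The prop laws are polynomial identities in the matrix entries, so they hold over every $K$.

We write $\langle P,F\rangle$ for a morphism without vertices; it is an atom of weight $0$.
We write $[M,L]$ for a morphism $n\to0$, whose other three matrices are empty.
A graph $G$ gives a morphism $g\colon0\to0$ with adjacency matrix $M$.

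\subsection{Rank width as monoidal width}\label{sec:rank-proof}
For the upper bound, the ports of a cluster are a few of its own vertices, which represent all the others.

\begin{prop}\label{prop:rank-upper}
$\mwd(g)\le\max\{1,2\rrwd(G)\}$.
\end{prop}

\begin{proof}
Let $k=\rrwd(G)$ and $w=\max\{1,2k\}$.
We may assume that $V$ is nonempty.
Fix a hierarchy that attains $k$.
In each cluster $X$, choose a least set $Y\subseteq X$ whose rows generate the rows of $M[X,\co X]$, so that $|Y|\le k$.
We find by induction a matrix $B\in K^{X\times Y}$ such that
\begin{equation}\label{eq:inv}
M[X,\co X]=B\,M[Y,\co X]
\end{equation}
and $s_X:=[M[X,X],B]\colon|Y|\to0$ is cheap.
At the root $Y$ is empty and $s_V=g$, so this suffices.
At a leaf, any $B$ satisfying~\eqref{eq:inv} gives an atom of weight $1$.

Let $X$ have children $X_1,X_2$, with data $Y_i$ and $B_i$.
Since $Y_i\subseteq X$, there are matrices $N_i$ with $M[Y_i,\co X]=N_i\,M[Y,\co X]$.
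Put $S=M[Y_1,Y_2]$.
Equation~\eqref{eq:inv} for the two children, with the symmetry of $M$, gives
\[
M[X_i,\co X]=B_iN_i\,M[Y,\co X],\qquad M[X_1,X_2]=B_1\,M[Y_1,X_2]=B_1SB_2\T .
\]
By the first equation, $B:=\sm{B_1N_1\\B_2N_2}$ satisfies~\eqref{eq:inv}.
By the second equation and~\eqref{eq:comp},
\begin{equation}\label{eq:join}
s_X=\left\langle\begin{pmatrix}N_1\\N_2\end{pmatrix},\begin{pmatrix}0&S\\S\T&0\end{pmatrix}\right\rangle\seq(s_{X_1}\otimes s_{X_2}).
\end{equation}
The composition is along $|Y_1|+|Y_2|\le2k$ ports, so $s_X$ is cheap.
\end{proof}

\begin{prop}\label{prop:rank-lower}
$\frwd(G)\le2\mwd(g)$.
\end{prop}

\begin{proof}
Let $g=a\seq(h\otimes\id)\seq b$, where $h\colon n\to m$ has vertex set $X$.
Factor rank is at most the number of rows, which gives condition (b) of Lemma~\ref{lem:subterms}.
By~\eqref{eq:comp}, with subscripts naming the morphism to which each piece belongs,
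\[
M[X,V_a]=(L_h\mid0)\,R_a\T,\qquad
M[X,V_b]=\bigl((R_h\mid0)+(L_h\mid0)\,F_a\,P_{h\otimes\id}\T\bigr)L_b\T .
\]
So every column of $M[X,\co X]$ is a combination of the $n+m$ columns of $L_h$ and $R_h$.
This gives condition (a).
\end{proof}

Together, the two propositions give the second correspondence.

\begin{thm}\label{thm:rank}
For every commutative semiring $K$, every graph $G$ over $K$ and its morphism $g$ in $\Grph_K$,
\[
\tfrac12\frwd(G)\le\mwd(g)\le\max\{1,2\rrwd(G)\}.
\]
In particular, suppose that the two widths have a common value $\rwd(G)$, as they do when $K$ is a field.
If some edge joins two distinct vertices, then
\[
\tfrac12\rwd(G)\le\mwd(g)\le2\rwd(G).
\]
\end{thm}

Such an edge ensures that $\rwd(G)\ge1$.
A nonempty graph without one has rank width $0$ and monoidal width $1$, so this proviso cannot be dropped.

\subsection{One wire at a time}
The idea of Lemma~\ref{lem:ports} also removes the factor $2$ from the upper bound.

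\begin{prop}\label{prop:plus-one}
$\mwd(g)\le\rrwd(G)+1$.
\end{prop}

\begin{proof}
Repeat the proof of Proposition~\ref{prop:rank-upper} with $w=k+1$, replacing~\eqref{eq:join} by
\[
s_X=f\seq s_{X_2},\qquad f:=(M[X_1,X_1],\,B_1N_1,\,B_1S,\,N_2,\,0)\colon|Y|\to|Y_2| .
\]
It remains to show that $f$ is cheap.
Let $u=(M',L,R,P,0)\colon n\to m$ be cheap, with $n,m\le k$.
For column vectors $p\in K^n$ and $q\in K^m$, and with $1$ an identity matrix,~\eqref{eq:comp} gives
\begin{align*}
\bigl\langle\sm{1\\0},\sm{0&p\\p\T&0}\bigr\rangle\seq(u\otimes\id_1)&=(M',L,(R\mid Lp),0,0)\qquad\text{if }P=0,\\
\bigl\langle\sm{1\\p\T},0\bigr\rangle\seq(u\otimes\id_1)\seq\bigl\langle(1\mid q),0\bigr\rangle&=(M',L,R,P+qp\T,0).
\end{align*}
Both results are cheap, as all compositions are along at most $k+1$ ports.
Starting from $s_{X_1}$, apply the first move once for each column of $S$.
Then precompose with $\langle N_1,0\rangle$, and apply the second move once for each entry of $N_2$.
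The result is $f$.
\end{proof}

\subsection{Rank over the natural numbers}
We return to $K=\N$.
A factorisation over $\N$ is also one over $\mathbb Q$, and it reduces to one over $\mathbb F_2$.
Thus the lower bound in~\eqref{eq:printed-r} holds with rank computed over either field.
For simple graphs, monoidal width is bounded on exactly the classes of bounded rank width.

\begin{cor}
Let $G$ be a simple graph of rank width $r$ over $\mathbb F_2$, and let $g$ be its morphism in $\Grph_\N$.
Then $r/2\le\mwd(g)\le2^r$.
\end{cor}

\begin{proof}
A $0/1$ matrix of rank at most $r$ over $\mathbb F_2$ has at most $2^r-1$ distinct nonzero rows, and so does its transpose.
Hence $r\le\frwd(G)$ and $\rrwd(G)\le2^r-1$ over $\N$.
Apply Propositions~\ref{prop:rank-lower} and~\ref{prop:plus-one}.
\end{proof}

For multigraphs, no function of the rank width over $\mathbb Q$ bounds monoidal width.
Our example uses the known gap between rank and nonnegative rank for matrices of squared distances~\cite{BL09}, arranged so that it occurs across every balanced cut.

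\begin{exa}\label{exa:counter}
For $n\ge2$, let $V=\{1,\dots,n\}^2$, and join $(i,j)$ to $(i',j')$ by $(i-i')^2(j-j')^2$ edges.
Expanding the product shows that $M$ has rank at most $9$ over $\mathbb Q$.
So the rank width over $\mathbb Q$ is at most $9$.
We show that $\mwd(g)\ge\frac12\log_2(n/6)$ in $\Grph_\N$.

In any hierarchy, descend from the root to a larger child until the cluster $X$ has at most $2n^2/3$ elements.
Then $|X|,|\co X|\ge n^2/3$.
Call a horizontal or vertical line of the grid \emph{split} if it meets both $X$ and $\co X$.
If each side contains a whole horizontal line, then all vertical lines are split.
Otherwise some side contains none, and the horizontal lines that meet this side are split.
In either case at least $n/3$ parallel lines are split, and by symmetry we may take them to be horizontal.
Choose $a_i\in X$ and $b_i\in\co X$ on the $i$th of them.

An entry of $M$ is zero exactly when its two vertices share a line.
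Suppose that the rows of three distinct vertices $a_i,a_j,a_l$ in $M[X,\co X]$ have the same zeros.
They all vanish at $b_i$, so $b_i$ lies on the vertical line through $a_l$.
They all vanish at $b_j$, so $b_j$ shares a vertical line with both $a_i$ and $a_l$.
Then $a_i$ and $b_i$ share a vertical line as well as a horizontal one, a contradiction.
Thus the rows of $M[X,\co X]$ have at least $n/6$ patterns of zeros.

In a product $BC$ over $\N$, the zeros in a row of $B$ determine those in the same row of $BC$.
A matrix of factor rank $r$ therefore has at most $2^r$ such patterns.
Hence $\frwd(G)\ge\log_2(n/6)$, and Proposition~\ref{prop:rank-lower} gives the claim.
\end{exa}

\begin{rem}\label{rem:factor}
The argument of~\cite{DS23} does not become valid if rank is read as factor rank throughout.
It uses that multiplication by a matrix of full rank preserves rank~\cite[Remark~5.20]{DS23}.
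The matrix $B=\sm{2&1&0\\1&1&1\\0&1&2}$ has factor rank $3$ over $\N$~\cite[Section~2.1]{GW26}.
Yet $A=\sm{1&0&1\\0&2&0}$ has factor rank $2$, while $AB$ has two equal rows.
\end{rem}

\section{Conclusion and future work}

Both correspondences follow from comparing terms with hierarchies directly.
A subterm has two boundaries, which accounts for the factor $\frac12$ in the lower bounds.
Boundaries can be rearranged with one spare wire, which accounts for the $+1$ in the upper bounds.

Over $\N$, our two bounds use different ranks.
Generating rows of different cuts always fit together along a hierarchy, whereas optimal factorisations have no evident reason to do so.
This leaves the following problem open.

\medskip
\noindent\textbf{Question.}
In $\Grph_\N$, is $\mwd(g)\le\max\{1,2\frwd(G)\}$?
Is it at least bounded by a function of $\frwd(G)$?

\end{document}
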